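\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ren}{\mathfrak R}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathrm d}
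\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{Estimation for the reaction term in singular SPDEs\\ under measurement noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the polynomial reaction term of a system of stochastic reaction-diffusion equations driven by space-time white noise in dimension two or three. Such equations need renormalisation and include the dynamical $P(\Phi)_2$ and $\Phi^4_3$ models. One path is observed on a fixed time interval, at fixed diffusivity, in white measurement noise of level $\eps\to0$. We prove a central limit theorem for an explicit estimator. It recovers the coefficients of degree $k$ at rate $\log(1/\eps)^{-k/2}$ in dimension two and at rate $\eps^{k/4}$ in dimension three. The rates and the asymptotic variances are optimal, because the model is locally asymptotically normal. Its Fisher information is explicit and does not depend on the reaction term. Both results rest on the fact that the log-likelihood is, up to a vanishing error, a polynomial in the unknown coefficients, of degree two in dimension two and five in dimension three. Neither stationarity nor a gradient structure nor a small non-linearity is required. The proofs combine regularity structures, the Girsanov theorem and a cumulant expansion conditionally on the data.
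\end{abstract}

\noindent\emph{MSC:} 60H15, 60L30, 62F12.\\
\emph{Keywords:} singular SPDE, stochastic Allen--Cahn equation, LAN property, measurement noise, splitting trick, cumulant expansion.

\section{Introduction}\label{sec:intro}

\subsection{Overview}

In a reaction-diffusion model the reaction term carries the mechanism that one wishes to learn, and the data are typically noisy images of a field in two or three space dimensions. For stochastic partial differential equations (SPDEs) driven by space-time white noise, this situation has been out of reach of statistical theory. The solution is a distribution, the non-linearity exists only after renormalisation, and it depends on fine scales that the measurements do not resolve. We study the system
\begin{equation}\label{eq:SPDE}
\partial_tX=\nu\Delta X+\theta(X)+\xi,\qquad X_0=0,
\end{equation}
on $[0,T]\times\mathbb T^d$, $d\in\{2,3\}$. Here $X$ has $N$ components, $\nu=\diag(\nu_1,\dots,\nu_N)$ contains known positive diffusivities, $\xi$ is space-time white noise, and $\theta\colon\R^N\to\R^N$ is an unknown polynomial. We observe
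\begin{equation}\label{eq:obs}
Y=X+\eps\eta\quad\text{on }[0,T]\times\mathbb T^d,
\end{equation}
with an independent space-time white noise $\eta$. The task is to estimate $\theta$ as $\eps\to0$, while $T$ and $\nu$ stay fixed.

For linear equations, Huebner and Rozovskii \cite{HR} showed that a zero-order coefficient is identified in finite time exactly if $d\ge2$. Pasemann and Rei{\ss} \cite{PR} found its minimax rate under \eqref{eq:obs}. In our dimensions it is $T^{-1/2}\nu^{d/4}\eps^{(d-2)/4}$, up to a logarithmic factor for $d=2$.

For non-linear equations most work concerns the diffusivity and treats the reaction as a perturbation \cite{CGH,PS,ACP}. Gaudlitz and Rei{\ss} \cite{GR} discovered that a non-linear reaction can be estimated efficiently on a fixed time interval if the diffusivity tends to zero. Non-parametric and Bayesian versions followed in \cite{Gau,AG}, and \cite{HT} treats discrete observations over a long time. These results on the reaction term assume error-free observations of a function-valued solution. For the Laplacian and white noise this means $d=1$. For singular equations we know of consistent diffusivity estimators in rough Burgers equations \cite{COT} and of results on the singularity of laws \cite{HKN}, but of no convergence rate or efficiency bound for a reaction term.

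We give a complete first-order asymptotic theory for \eqref{eq:SPDE}--\eqref{eq:obs}. We construct an estimator and prove a central limit theorem (CLT), in which the coefficients of degree $k$ converge at rate
\[
\varphi(\eps)^{-k/2},\qquad \varphi(\eps):=\begin{cases}\log(1/\eps),&d=2,\\ \eps^{-1/2},&d=3.\end{cases}
\]
Thus the more non-linear a term is, the better it can be estimated. We prove local asymptotic normality (LAN) with the same rates and variances, so the estimator is efficient. We also determine the log-likelihood itself up to $o(1)$, although for $d=3$ it is of order $\eps^{-3/2}$. The only condition on the true polynomial is that the solution does not explode before time $T$.

There are two obstacles. The laws of $X$ for different parameters are in general mutually singular, so that $X$ has no likelihood to be integrated over the unobserved scales. Moreover, for $d=3$ the equation deviates from a linear one at the resolution scale by a relative amount $\eps^{1/2}$, which exceeds the statistical error $\eps^{3/4}$. We proceed in two steps. First, we distribute the renormalised non-linearity between the two noises: low frequencies go into $\xi$ and high frequencies into $\eta$. This yields a Girsanov density with a small, local drift. Second, we show that given the data the linear field decorrelates exponentially beyond the resolution scale. The conditional expectation of the density can then be computed by a convergent cumulant expansion.

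Several ingredients come from elsewhere. The solution theory is due to Da Prato and Debussche \cite{DPD} and Hairer \cite{Hai}. Effective equations at a given scale underlie the work of Kupiainen \cite{Kup} and Duch \cite{Duch}, and adapted shifts of the noise in singular models appear in \cite{HM,BG}. Cumulant expansions of truncated interactions go back to Benfatto et al.\ \cite{Ben}, and our decay estimate follows Combes and Thomas \cite{CT}. The passage from complete to partial observations is in the spirit of Le Cam and Yang \cite{LY}.

Subsection \ref{sub:setting} gives the precise model. Section \ref{sec:main} constructs the estimator, states the CLT and the efficiency results, and explains the main steps of their proofs. The details are in Appendices \ref{app:intro}--\ref{app:tools}.

\subsection{Setting and guiding example}\label{sub:setting}

Let $\mathbb T^d=\R^d/\mathbb Z^d$. The maximal degree $p\ge1$ is arbitrary for $d=2$, and $p=3$ for $d=3$. The parameter space is $\cP=\cP_0\oplus\dots\oplus\cP_p$, where $\cP_k$ consists of the homogeneous polynomial maps $\R^N\to\R^N$ of degree $k$. It carries the Euclidean norm of the coefficients. We write $f_k$ for the part of $f\in\cP$ in $\cP_k$ and $f^l$ for its $l$-th component. The noises $\xi,\eta$ are $\R^N$-valued, live on $(0,\infty)\times\mathbb T^d$, and are extended by zero to negative times. The indicator of positive times is $\one_+$. Constants $c,C>0$ may change from line to line and never depend on $\eps$, which is taken small enough.

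Put $\cL=\partial_t-\nu\Delta$ and let $G=\diag(G_i)$ be its heat kernel on $\R^{1+d}$. As in \cite[Lemma 5.5]{Hai}, fix a truncation $K=\diag(K_i)$ of $G$. It is supported in $[0,1]\times\{|y|\le1/8\}$, integrates polynomials of degree at most three to zero, and $G-K$ is smooth and vanishes near the origin. Then
\begin{equation}\label{eq:rho}
\rho:=\cL(G-K)=\delta_0-\cL K
\end{equation}
is smooth, has compact support in $\{t\ge0\}$ and has integral one.

Let $\chi$ be a smooth probability density with compact support in $\{t>0\}$, and put $\chi_m(t,y)=m^{d+2}\chi(m^2t,my)$. Let $R_i$ be the covariance function of the convolution of $K_i*\chi_m$ with a white noise on $\R^{1+d}$. The family $\mathsf c=\mathsf c(K,\chi_m)$ of renormalisation constants consists of $\mathsf c_i=R_i(0)$ and $\mathsf c_{ijl}=\int K_lR_iR_j$. For any such family of numbers define
\begin{equation}\label{eq:ren}
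\Ren_{\mathsf c}f:=\exp\Big(-\frac12\sum_i\mathsf c_i\partial_i^2\Big)f-\frac{\one(d=3)}2\sum_{i,j,l}\mathsf c_{ijl}\,(\partial_i\partial_jf^l)\,\partial_i\partial_j\partial_lf .
\end{equation}
The solution of \eqref{eq:SPDE} is by definition the limit, as $m\to\infty$, of the classical solutions of
\[
\cL X^m=(\Ren_{\mathsf c(K,\chi_m)}\theta)(X^m)+\chi_m*\xi,\qquad X_0^m=0.
\]
Let $\bar X=G*\xi$ be the linear part, and let $\|\cdot\|_{1/3,t}$ be the parabolic H\"older norm of order $1/3$ on $(-\infty,t]\times\mathbb T^d$. We need the following consequences of the known solution theory.

\begin{lemma}\label{lem:sol}
For $\theta\in\cP$ there are an explosion time $T_\theta\in(0,\infty]$ and an adapted solution $X=\bar X+\tilde X$ on $[0,T_\theta)$. If $T_\theta<\infty$, then $\|\tilde X\|_{1/3,t}\to\infty$ as $t\uparrow T_\theta$. On $\{T_\theta>t\}$ we have $X^m-\chi_m*\bar X\to\tilde X$ in probability for $\|\cdot\|_{1/3,t}$. Almost surely $\theta\mapsto T_\theta$ is lower semi-continuous, and $\theta\mapsto\tilde X$ is continuous for this norm where $T_\theta>t$. Changing $\theta_0$ changes the law of the solution to an equivalent one.
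\end{lemma}

Let $\P_\theta$ be the law of $Y$. For definiteness, $X$ is replaced by $\bar X$ in \eqref{eq:obs} if $T_\theta\le T$. Since $\tilde X$ is bounded and independent of $\eta$, the laws $\P_\theta$ are equivalent for each $\eps>0$.

\begin{assumption}\label{ass}
The parameter $\theta$ is fixed or depends on $\eps$. As $\eps\to0$ it converges to some $\theta^*\in\cP$ with $T_{\theta^*}>T$ almost surely.
\end{assumption}

\begin{example}[Stochastic Allen--Cahn equation]
Let $N=1$ and, identifying monomials with their coefficients, $\theta(x)=\theta_0+\theta_1x+\dots+\theta_px^p$ with $p$ odd and $\theta_p<0$. For $p=3$ this is the Allen--Cahn equation, or dynamical $\Phi^4_d$ model. Assumption \ref{ass} holds by \cite{TW} for $d=2$. For $d=3$ it holds by \cite{MW,MoW}, after removing $\theta_2$ by a constant shift of $X$ and $\theta_0$ by Lemma \ref{lem:sol}.
\end{example}

\section{Main results}\label{sec:main}

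\subsection{Construction of the estimator and the CLT}

Signal and measurement noise are comparable at time scale $\eps$ and space scale $\eps^{1/2}$. We take these as units. With $A=\eps^{(2-d)/4}$ put
\[
\Phi(s,x)=A^{-1}X(\eps s,\eps^{1/2}x),\qquad g=g(\theta)=\eps A^{-1}\theta(A\,\cdot).
\]
We rescale $Y$ like $X$, and $\xi,\eta,\chi_m$ so that they remain white noises and a probability density, and we keep their names. Then $Y=\Phi+\eta$ is observed on
\[
\cO=[0,T/\eps]\times\eps^{-1/2}\mathbb T^d,\qquad\text{of volume } n=T\eps^{-1-d/2}.
\]
The rescaled reaction term is small: $|g|\le\delta|\theta|$ with $\delta=\eps^{2-d/2}$. Its renormalised form
\[
\Ren^mg:=\eps A^{-1}(\Ren_{\mathsf c}\theta)(A\,\cdot)=\Ren_1^mg+\Ren^m_2g,
\]
with the constants $\mathsf c$ of the equation for $X^m$, has one part linear and one part quadratic in $g$. We write $\omega=(\xi,\eta)$, $Z=G*\xi$, $Z_m=\chi_m*Z$ and $\lambda=\log(1/\eps)$. The norm and inner product of $L^2(\cO)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

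The estimator only involves the linear model, in which $Y=Z+\eta$. Define
\begin{equation}\label{eq:F12}
\begin{split}
F_g^{(1)}&=\lim_{m\to\infty}\one_+(\Ren_1^mg)(Z_m),\\
F_g^{(2)}&=\lim_{m\to\infty}\one_+\Big[(\nabla\Ren_1^mg)(Z_m)\;K*\big(\one_+(\Ren^m_1g)(Z_m)\big)+(\Ren_2^mg)(Z_m)\Big].
\end{split}
\end{equation}
These limits exist by Proposition \ref{prop:drift}. With $\cA F:=(\rho*F,K*F)$ set
\begin{equation}\label{eq:V}
a_g^{(j)}=\cA F_g^{(j)},\qquad a_g=a_g^{(1)}+a_g^{(2)},\qquad V_g=\int_\cO a_g\cdot\D\omega-\frac12\|a_g\|^2,
\end{equation}
where the integral is an It\^o integral. Let $\kappa_r(V_g\,|\,Y)$ be the $r$-th conditional cumulant of $V_g$ given $Z+\eta$, evaluated at the data. It is a polynomial in $\theta$.

\begin{definition}\label{def:est}
Put $r_2=2$ and $r_3=5$. Let $\ell_\eps(\theta)$ consist of the terms of degree at most $r_d$ in $\theta$ of
\[
\sum_{r=1}^{r_d}\frac1{r!}\,\kappa_r(V_{g(\theta)}\,|\,Y).
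\]
The estimator $\hat\theta_\eps$ is any measurable maximiser of $\ell_\eps$ over $\{|\theta|\le\lambda\}$.
\end{definition}

\begin{definition}\label{def:J}
The quadratic form $J(h)=\sum_{k=0}^pJ(h_k)$ on $\cP$ is given as follows. For $d=2$ and $h=\sum_\beta h_\beta x^\beta$ in multi-index notation,
\[
J(h)=\sum_\beta|h_\beta|^2\prod_{i=1}^N\frac{\beta_i!}{(8\pi\nu_i)^{\beta_i}}.
\]
For $d=3$, $J(h)=|h|^2$ on $\cP_0$. For $h\in\cP_k$, $k\ge1$, write $h^{i_0}(x)=\sum h^{i_0}_{i_1\dots i_k}x_{i_1}\cdots x_{i_k}$, symmetric in the lower indices. With $\mu_i(\zeta)=\mathrm iq_0+\nu_i|q|^2$ for $\zeta=(q_0,q)\in\R^{1+3}$ and $\zeta_0=-\zeta_1-\dots-\zeta_k$,
\begin{equation}\label{eq:J3}
J(h)=\frac{k!}{k+1}\sum_{i_0,\dots,i_k}\int_{\R^{4k}}
\frac{\big|\sum_{j=0}^k\mu_{i_j}(\zeta_j)\,h^{i_j}_{i_0\dots\widehat{i_j}\dots i_k}\big|^2}{\prod_{j=0}^k|\mu_{i_j}(\zeta_j)|^2\big(1+|\mu_{i_j}(\zeta_j)|^2\big)}\,
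\frac{\D\zeta_1\cdots\D\zeta_k}{(2\pi)^{4k}},
\end{equation}
where the hat marks an omitted index.
\end{definition}

The form $J$ is finite and positive definite by Proposition \ref{prop:fisher}. We identify it with its matrix.

\begin{theorem}\label{thm:CLT}
Grant Assumption \ref{ass}. Then under $\P_\theta$
\[
\sqrt T\Big(\varphi(\eps)^{k/2}(\hat\theta_{\eps,k}-\theta_k)\Big)_{k=0,\dots,p}\xrightarrow{d}N(0,J^{-1}),\qquad\eps\to0.
\]
\end{theorem}

Since $J$ is known, confidence sets need no variance estimate.

\begin{corollary}\label{cor:conf}
Grant Assumption \ref{ass}. Then $T\sum_k\varphi(\eps)^kJ(\hat\theta_{\eps,k}-\theta_k)$ converges in law to the $\chi^2$-distribution with $\dim\cP$ degrees of freedom. Its sublevel sets in $\theta$ are therefore asymptotic confidence ellipsoids.
\end{corollary}

\begin{remark}\
\begin{enumerate}[(i)]
\item By Wick's formula, each coefficient of $\ell_\eps$ is a finite sum of multiple integrals of $Y$ against known kernels. No non-linear SPDE or filtering problem has to be solved. For $d=2$ the criterion is quadratic.
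\item $\varphi(\eps)$ is the order of the variance of $X$ at the resolution scale. A monomial of degree $k$ thus has signal-to-noise ratio $\varphi(\eps)^k$. This explains the rates.
\item A dichotomy for error-free observations follows. For two non-explosive parameters, the laws of $X$ on $[0,T]$ are equivalent if the parameters differ by a constant, by Lemma \ref{lem:sol}. Otherwise they are mutually singular, because $Y$ is a randomisation of $X$ and the laws of $Y$ separate.
\end{enumerate}
\end{remark}

\begin{example}[continued]
The estimated coefficients are asymptotically independent, with
\begin{align*}
\sqrt T\,\log(1/\eps)^{k/2}(\hat\theta_{\eps,k}-\theta_k)&\xrightarrow{d}N\big(0,(8\pi\nu)^k/k!\big),&&d=2,\\
\sqrt T\,\eps^{-k/4}(\hat\theta_{\eps,k}-\theta_k)&\xrightarrow{d}N\big(0,\nu^{3k/2}/j_k\big),&&d=3,
\end{align*}
where $j_k=J(x^k)$ for $\nu=1$. The coupling constant of the $\Phi^4_3$ dynamics is found at rate $\eps^{3/4}$. For $k=1$ we recover the rate of the linear theory \cite{PR}, now with the sharp constant and in the presence of an unknown non-linearity. The factor $\nu^{dk/4}$ in the error is the counterpart of the rate $\nu^{1/4}$ in \cite{GR}.
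\end{example}

\subsection{Efficiency}

The criterion $\ell_\eps$ is not only a contrast function. It approximates the exact log-likelihood without any normalisation.

\begin{theorem}\label{thm:lik}
Grant Assumption \ref{ass}. Then
\[
\log\frac{\D\P_\theta}{\D\P_0}(Y)=\ell_\eps(\theta)+o_{\P_\theta}(1).
\]
\end{theorem}

\begin{theorem}\label{thm:LAN}
Grant Assumption \ref{ass}. For $h\in\cP$ put $h^\eps=T^{-1/2}\sum_k\varphi(\eps)^{-k/2}h_k$. There are statistics $S_\eps$, depending on $\theta$ but not on $h$, such that under $\P_\theta$
\[
\log\frac{\D\P_{\theta+h^\eps}}{\D\P_\theta}(Y)=h\cdot S_\eps-\frac12J(h)+o_{\P_\theta}(1),\qquad S_\eps\xrightarrow{d}N(0,J).
\]
\end{theorem}

\begin{remark}
By H\'ajek's theorem \cite[Theorem II.12.1]{IH}, the local asymptotic minimax risk for a bounded, continuous, symmetric and bowl-shaped loss is at least the risk of $N(0,J^{-1})$. The estimator attains this bound, since Theorem \ref{thm:CLT} holds along convergent parameter sequences. This applies at every non-explosive parameter.
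\end{remark}

\subsection{Major steps in the proof of the Central Limit Theorem}

We use the auxiliary scales
\[
L=e^{\sqrt\lambda},\qquad B=\log\log\lambda .
\]
Note that $L$ grows faster than any power of $\lambda$ and more slowly than any power of $1/\eps$. The orders of our expansions are chosen such that
\begin{equation}\label{eq:count}
n\delta^6\le C\eps^{1/2},\qquad n\delta^{r_d+1}\le C\eps^{1/2}.
\end{equation}
A \emph{Wiener polynomial} is an element of the sum of the first $C$ Wiener chaoses. The lemmas and propositions of this subsection are proved in Appendix \ref{app:main}, under Assumption \ref{ass}.

\subsubsection{The splitting trick at the resolution scale}

Let $\tau=T\wedge\inf\{t:\|\tilde X\|_{1/3,t}>B\}$. By Lemma \ref{lem:sol}, $\tau=T$ with probability tending to one. Put
\[
u(s,x)=A^{-1}\tilde X(\eps s\wedge\tau,\eps^{1/2}x),\qquad v=\rho*u,\qquad b=(b_1,b_2)=(\cL v,\,u-v).
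\]
These fields are adapted. The oscillation of $u$ over unit balls is at most $CB\eps^{1/6}$, so
\begin{equation}\label{eq:bounds}
|u|+|v|\le CB/A,\qquad \|v\|_{C^2}\le CB,\qquad |b|+|\nabla v|\le CB\eps^{1/6}.
\end{equation}
The shift $\tilde\omega=\omega+b$ turns $Z$ into $Z+v$ and $Z+\eta$ into $Z+u+\eta$. On $\{\tau=T\}$ the latter is the observation.

From now on $Y$ stands for the functional $Z+\eta$ of $\omega$. Let $\P$ be the law of $\omega$, with expectation $\E$ and norms $\|\cdot\|_q$. Let $\tilde\P=\tilde\P_\theta$ be the law of $\tilde\omega$. Then $Y$ has law $\P_0$ under $\P$, and its law under $\tilde\P$ is within $o(1)$ of $\P_\theta$ in total variation. Conditional expectations always refer to $\P$. Estimates pass from $\P$ to $\tilde\P$ by the next lemma, in which functionals may also depend on auxiliary variables independent of $\omega$.

\begin{lemma}\label{lem:transfer}\
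\begin{enumerate}[(i)]
\item If $H\ge0$ depends on $\omega$ only through $(Z,\eta)$ on a set of diameter at most $CL$, then $\tilde\E[H]\le\Gamma\|H\|_2$. Here $\Gamma=e^{CB^2}=\lambda^{o(1)}$ for $d=2$, and $\Gamma=2$ for $d=3$.
\item If an event $\Omega_0$ depends on $\omega$ only through $\omega|_\cO$, then $\tilde\P(\Omega_0)\le n/\log(1/\P(\Omega_0))$.
\item Call a Wiener polynomial $H$ over $\cO$ \emph{negligible} if $\|H\|_2\le e^{-c\lambda^2}$. For a smaller $c$, the probability that one of $\eps^{-C}$ negligible polynomials exceeds $e^{-c\lambda^2}$ in modulus is at most $\exp(-e^{c\lambda^2})$ under $\P$, and tends to zero under $\tilde\P$.
\end{enumerate}
\end{lemma}

The shift $b$ depends on the whole past of $\omega$ in an implicit way. As a function of $\tilde\omega$, however, it is almost a local polynomial.

\begin{proposition}\label{prop:drift}
The limits \eqref{eq:F12} exist in probability. The coefficients of the polynomial $g\mapsto a_g(z)$ are adapted Wiener polynomials in the values of $Z$ within distance $C$ of $z$, with $L^2(\P)$-norm at most $\lambda^C$. For $g=g(\theta)$ we have
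\[
\|b-a_g(\tilde\omega)\|\to0\ \text{ in probability},\qquad \|\tilde\P-e^{V_g}\P\|_{\mathrm{TV}}\to0\ \text{ on }\sigma(\omega|_\cO).
\]
\end{proposition}

\subsubsection{Conditional cumulant expansion}

The likelihood is therefore close to $\E[e^{V_g}|Y]$. Although $Z$ has long-range correlations, conditioning on $Y$ removes them. Let $S^+$ be the $\lambda^2$-neighbourhood in $\cO$ of a set $S\subset\cO$.

\begin{lemma}\label{lem:loc}
On an extended probability space there is a white noise $\omega'$ on $\cO$, jointly Gaussian with $\omega$ and independent of $Y$, with the following property. If $H$ is a Wiener polynomial in $(Z,\eta)|_S$, then $H^\circ:=\E[H\,|\,(Y,\omega')|_{S^+}]$ satisfies $\|H-H^\circ\|_2\le e^{-c\lambda^2}\|H\|_2$.
\end{lemma}

Given $Y$, the exponent $V_g$ is thus close to a sum of $O(n)$ locally dependent variables of size about $\delta$. This gives Theorem \ref{thm:lik}, and the same proof gives the following bound.

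\begin{lemma}\label{lem:coef}
With $\P_\theta$-probability tending to one, all coefficients of $\ell_\eps$ as a polynomial in $g$ are bounded by $nL^C$.
\end{lemma}

\subsubsection{Observed Fisher information}

The quadratic part of $\ell_\eps$ is $-\frac12\cI(g)$, where
\begin{equation}\label{eq:I}
\cI(g)=\E\Big[\|a_g^{(1)}\|^2-2\int_\cO a_g^{(2)}\cdot\D\omega\,\Big|\,Y\Big]-\Var\Big(\int_\cO a_g^{(1)}\cdot\D\omega\,\Big|\,Y\Big).
\end{equation}
We have $g(h^\eps)=n^{-1/2}\bar h$, with $\bar h=h(\cdot/\sqrt\lambda)$ for $d=2$ and $\bar h=h$ for $d=3$.

\begin{proposition}\label{prop:fisher}
The form $J$ is finite and positive definite. For $h\in\cP$ we have $n^{-1}\cI(\bar h)\to J(h)$ in $\P_\theta$-probability and $n^{-1}\|a^{(1)}_{\bar h}\|^2=O_{\tilde\P}(1)$.
\end{proposition}

\subsubsection{Proof of the LAN property and of the CLT}

\begin{proof}[Proof of Theorem \ref{thm:LAN}]
Let $\theta'=\theta+h^\eps$ and $g'=g+n^{-1/2}\bar h$. Since $\theta'\to\theta^*+T^{-1/2}h_0$, Assumption \ref{ass} holds for $\theta'$ by Lemma \ref{lem:sol}.

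We first show contiguity. Put $e=a_{g'}-a_g$. By Proposition \ref{prop:drift} and Lemma \ref{lem:transfer}(i), $\|a^{(2)}_{g'}-a^{(2)}_g\|=O_{\tilde\P}(\delta\lambda^C)$. Hence $\|e\|=O_{\tilde\P}(1)$ by Proposition \ref{prop:fisher}. Evaluating at $\tilde\omega$ gives
\[
V_{g'}-V_g=\int_\cO e\cdot\D\omega+\langle e,b-a_g\rangle-\frac12\|e\|^2 .
\]
So $V_{g'}-V_g$ is tight under $\tilde\P_\theta$, and by symmetry under $\tilde\P_{\theta'}$. For events $\Omega_0\in\sigma(\omega|_\cO)$ and fixed $x$, Proposition \ref{prop:drift} yields
\[
\tilde\P_{\theta'}(\Omega_0)\le\tilde\P_{\theta'}(V_{g'}-V_g>x)+e^x\,\tilde\P_\theta(\Omega_0)+o(1).
\]
The same holds with the roles exchanged. Thus $\P_\theta$ and $\P_{\theta'}$ are mutually contiguous. By Theorem \ref{thm:lik}, their log-likelihood ratio is $\ell_\eps(\theta')-\ell_\eps(\theta)+o_{\P_\theta}(1)$.

Let $S_\eps$ be the gradient of $h\mapsto\ell_\eps(\theta+h^\eps)$ at zero. By Lemma \ref{lem:coef}, the terms of $\ell_\eps$ of degree at least three contribute $O(L^C\delta)$ to the Hessian of this map, uniformly on $\{|\theta+h^\eps|\le\lambda\}$. With Proposition \ref{prop:fisher} and polarisation we obtain, uniformly on this set,
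\begin{equation}\label{eq:quad}
\ell_\eps(\theta+h^\eps)-\ell_\eps(\theta)=h\cdot S_\eps-\frac12J(h)+o_{\P_\theta}(1)\,|h|^2 .
\end{equation}
By mutual contiguity the log-likelihood ratios are tight, and hence so is $S_\eps$. By Le Cam's first lemma, every weak limit $S$ satisfies $\E[e^{h\cdot S}]=e^{J(h)/2}$ for all $h$. Therefore $S\sim N(0,J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT} and Corollary \ref{cor:conf}]
The set $\{h:|\theta+h^\eps|\le\lambda\}$ contains a centred ball of radius $c\lambda$. As $S_\eps$ is tight and $J$ is positive definite, every maximiser $\hat h$ of \eqref{eq:quad} satisfies $\hat h=J^{-1}S_\eps+o_{\P_\theta}(1)$. It remains to note that $\hat h_k=\sqrt T\varphi(\eps)^{k/2}(\hat\theta_{\eps,k}-\theta_k)$. The statistic in the corollary is $J(\hat h)$.
\end{proof}

\appendix

\section{Proofs for Section \ref{sec:intro}}\label{app:intro}

We recall what we use from the theory of regularity structures. We work on $\cO$; the original equation is the case $\eps=1$. Fix $\alpha<1-d/2$ sufficiently close to $1-d/2$, and put $\gamma=5/4$. In particular,
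\[
\gamma+(p-1)\alpha>0,\qquad 2+p\alpha>1/3.
\]
Complete $\xi$ to a two-sided white noise $\bar\xi$ by independent noise at negative times. Take the regularity structure generated by \eqref{eq:SPDE}, in which the symbol $\mathsf I\Xi$ representing $K*\bar\xi$ has homogeneity $\alpha$. Let $\Pi^m$ be the model built from $K$ and $\chi_m*\bar\xi$, renormalised with $\mathsf c(K,\chi_m)$. For $d=2$ it just consists of Wick products.

Let $\mathcal R$ be the reconstruction operator and $\mathcal K$ the abstract integration against $K$. Let $\mathcal D$ be the space $\mathcal D^{\gamma,\alpha}$ of \cite[Definition 6.2]{Hai} for the hyperplane $\{s=0\}$, up to time $T/\eps$, with values in the span of the polynomials and integrated symbols. We norm $\mathcal D$ and the parabolic H\"older--Besov spaces $C^\beta$ by the supremum of the norms over unit balls. Functions are identified with their Taylor lifts.
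\begin{enumerate}[(R1)]
\item $\Pi^m$ converges in probability to a model $\Pi$, whose norm over a unit ball has all moments \cite[Theorems 10.7 and 10.22]{Hai}. By stationarity and the compact support of $K$, these moments are bounded uniformly in the ball and in $\eps$.
\item For $f\in\cP$, the maps $U\mapsto\mathcal K\one_+f(U)\in\mathcal D$ and $U\mapsto\mathcal R\one_+f(U)\in C^{p\alpha}$ are continuous polynomial maps on $\mathcal D$. They are causal and depend continuously on the model, and $\mathcal{RK}=K*\mathcal R$. Their norms over a unit ball are at most $|f|$ times a polynomial in the norms of $U$ and of the model over a concentric ball of radius $C$. See \cite[Propositions 6.9, 6.12, 6.16 and Theorem 7.1]{Hai}. (The bounds there are uniform on bounded sets of models. Polynomial dependence follows on multiplying the noise by a small constant.)
\item For the model $\Pi^m$, suppose that $U=\mathsf I\Xi+w+\mathcal K\one_+f(U)$ on $\{s>0\}$ with a function $w$. Then $\mathcal R\one_+f(U)=\one_+(\Ren_{\mathsf c(K,\chi_m)}f)(\mathcal RU)$ \cite[Proposition 9.10 and its proof]{Hai}.
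\end{enumerate}
In \cite{Hai}, (R1) and (R3) are written for the scalar equation $\Phi^4_3$. For general polynomial systems they are special cases of \cite{CH} and \cite{BCCH}.

The linear solution lifts to $\mathbf Z=\mathsf I\Xi+w$ with $w=Z-K*\bar\xi$. For $\alpha<\alpha'<1-d/2$, the $C^{\alpha'}$-norm of the Gaussian field $w$ over a unit ball is $O(1+\lambda)$ in every $L^q(\P)$; see \eqref{eq:cov} for the covariance. For $s>0$ we have $\cL w=\rho*\bar\xi$, which is smooth. Interior parabolic estimates bound the derivatives of $w$ of parabolic order $j$ by a multiple of $(s\wedge1)^{(\alpha'-j)/2}$. Thus $\mathbf Z\in\mathcal D$, with the same moment bounds over unit balls. Since $\alpha<\alpha'$, the lifts $\mathbf Z_m=\mathsf I\Xi+\chi_m*w$ of $Z_m$ converge to $\mathbf Z$.

\begin{proof}[Proof of Lemma \ref{lem:sol}]
Take $\eps=1$. By \cite[Theorem 7.8, Corollary 7.12 and Section 9.4]{Hai}, the equation
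\[
U=\mathbf Z+\mathcal K\one_+\theta(U)+(G-K)*\mathcal R\one_+\theta(U)
\]
has a unique maximal solution, up to the blow-up of $\|\mathcal RU(t)\|_{C^\alpha}$. It depends continuously on the model and on $\mathbf Z$. It also depends continuously on $\theta$, in which the fixed point map is affine. By (R3), for $\Pi^m$ and $\mathbf Z_m$ it reconstructs to $X^m$. Now $\tilde X=G*\mathcal R\one_+\theta(U)$, so (R2) and the Schauder estimate give the assertions on $\|\cdot\|_{1/3,t}$. A change of $\theta_0$ is a Cameron--Martin shift of $\xi$ on any bounded time interval.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{app:main}

\subsection{Proof of Lemma \ref{lem:transfer}}

(i) Let $\psi$ be a smooth cut-off function at space scale $CL$ and time scale $CL^2$ which equals one on the given set. The adapted shift $b'=(\cL(\psi v),\psi b_2)$ changes $(Z,\eta)$ on this set in the same way as $b$. We have $\cL(\psi v)=\psi b_1+(\cL\psi)v-2\nu\nabla\psi\cdot\nabla v$. Therefore \eqref{eq:bounds} gives
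\[
\int|b'|^2\le CB^2\big(A^{-2}L^{d-2}+\eps^{1/3}L^{d+2}\big)=:\sigma^2 .
\]
Let $\mathcal E=\exp(\int b'\cdot\D\omega+\frac12\int|b'|^2)$. By the Girsanov theorem, $\omega+b'$ is a white noise under $\mathcal E^{-1}\P$. Hence
\[
\tilde\E[H]=\E[H(\omega+b')]\le\E[H(\omega+b')^2\mathcal E^{-1}]^{1/2}\,\E[\mathcal E]^{1/2}\le e^{\sigma^2/2}\|H\|_2 .
\]
Finally, $\sigma^2\le CB^2$ for $d=2$ and $\sigma^2\to0$ for $d=3$.

(ii) On $\sigma(\omega|_\cO)$ the relative entropy of $\tilde\P$ with respect to $\P$ is at most $\frac12\E\|b\|^2=o(n)$. The claim is the entropy inequality.

(iii) The bound under $\P$ follows from (T1) in Appendix \ref{app:tools}. The statement under $\tilde\P$ follows from (ii) and $n\le e^{C\lambda}$.\qed

\subsection{Proof of Proposition \ref{prop:drift}}

\textbf{Step 1 (Counterterms).} By scaling, $\Ren^m=\Ren_{\mathsf c(K^\eps,\chi_m)}$ with $K^\eps(s,x)=\eps^{d/2}K(\eps s,\eps^{1/2}x)$. Write $|z|_{\mathfrak s}=|s|^{1/2}+|x|$. The kernels $K^\eps$ and $K$ agree near the origin. Moreover $|K^\eps(z)|\le C|z|_{\mathfrak s}^{-d}$, with support in $\{|z|_{\mathfrak s}\le C\eps^{-1/2}\}$. For $d=3$ the covariance functions $R_i$ belonging to the two kernels are $O(|z|_{\mathfrak s}^{-1})$ and their difference is bounded, uniformly in $m$. By dominated convergence,
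\[
\mathsf c^{m,\eps}:=\mathsf c(K^\eps,\chi_m)-\mathsf c(K,\chi_m)\xrightarrow{m\to\infty}\mathsf c^\eps,\qquad|\mathsf c^\eps|\le C\lambda,
\]
for the constants entering \eqref{eq:ren}. We also have $\Ren_{\mathsf c}\Ren_{\mathsf c'}=\Ren_{\mathsf c+\mathsf c'}$. For $d=3$ this holds because $\Ren_{\mathsf c'}f-f$ is affine. Put $\tilde g=\Ren_{\mathsf c^\eps}g$. It depends polynomially on $g$, and $|\tilde g|\le\lambda^C|g|$ for $|g|\le1$.

\textbf{Step 2 (A short-range equation).} Cover a $C$-neighbourhood of $\cO$ by $O(n)$ unit balls. Let $M(\omega)$ be $\lambda$ plus the largest norm of $\Pi$ and $\mathbf Z$ over these balls. Each norm is a local functional of $Z$ and of the auxiliary noise at negative times, and all its moments are bounded by powers of $\lambda$. By Lemma \ref{lem:transfer}(i) and a union bound, for every $\kappa>0$,
\begin{equation}\label{eq:M}
M(\omega)+M(\tilde\omega)\le\eps^{-\kappa}\quad\text{with probability tending to one.}
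\end{equation}
For a function $y$ with $\|y\|_{C^2}\le\lambda$ consider
\begin{equation}\label{eq:fix}
U=\mathbf Z+y+\mathcal K\one_+\tilde g(U).
\end{equation}
The bounds in (R2) are local, so they do not involve the size of $\cO$. Hence there is $C_0$ such that, for all complex $g$ with $|g|\le M^{-C_0}$, the right-hand side is a contraction on the unit ball around $\mathbf Z+y$ in the complexification of $\mathcal D$. For the fixed point put $F_g(\omega,y)=\mathcal R\one_+\tilde g(U)$. This is an analytic function of $g$ with values in the unit ball of $C^{p\alpha}$.

The same construction applies to $\Pi^m$, $\mathbf Z_m$, $\Ren_{\mathsf c^{m,\eps}}g$ and functions $y_m\to y$ in $C^2$. It produces $F^m_g(\omega,y_m)$, which converges in probability to $F_g(\omega,y)$, locally uniformly in $g$. By (R3) and Step 1, $F_g^m(\omega,y_m)=\one_+(\Ren^mg)(\Psi)$, where $\Psi=\mathcal RU$ solves the classical equation
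\begin{equation}\label{eq:volterra}
\Psi=Z_m+y_m+K*\big(\one_+(\Ren^mg)(\Psi)\big).
\end{equation}
The function $\Psi$ is $O(s^{\alpha/2})$ near $s=0$. Since $p\alpha>-2$, it is bounded by \eqref{eq:volterra}. By Gronwall's inequality, \eqref{eq:volterra} has at most one bounded solution on $\cO$.

\textbf{Step 3 (Expansion).} Expand \eqref{eq:volterra} with $y_m=0$ in $g$. The linear and quadratic terms of $F_g^m(\omega,0)$ are the expressions under the limits in \eqref{eq:F12}. So these limits exist in $C^{p\alpha}$ and are the first two Taylor terms of $F_g(\omega,0)$. As $\cA\colon C^{p\alpha}\to L^\infty$ is bounded, Cauchy's estimate gives
\begin{equation}\label{eq:rem}
\|\cA F_g(\omega,0)-a_g(\omega)\|_\infty\le C\big(|g|M^{C_0}\big)^3,\qquad|g|\le M^{-C_0}/2 .
\end{equation}
The coefficients of $a_g(z)$ are limits of adapted polynomials of bounded degree in the values of $Z$ near $z$. They are obtained from $\mathbf Z$ by at most two applications of the maps in (R2). They are therefore bounded by $\lambda^C$ times a polynomial in the norms of $\Pi$ and $\mathbf Z$ near $z$, which gives the moment bound.

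\textbf{Step 4 (Identification of the shift).} Work on the event that $\tau=T$ and that \eqref{eq:M} holds with a small $\kappa$. Let $\Phi^m$ be the rescaled version of $X^m$ and $u_m=\Phi^m-Z_m$. Then $\cL u_m=\one_+(\Ren^mg)(\Phi^m)$, and $u_m=\rho*u_m+K*\cL u_m$ by \eqref{eq:rho}. Thus $\Phi^m$ solves \eqref{eq:volterra} with $y_m=\rho*u_m$. By Lemma \ref{lem:sol}, $y_m\to v$ in $C^2$. Uniqueness gives $\cL u_m=F^m_g(\omega,y_m)$, and in the limit
\[
\cL u=F_g(\omega,v).
\]
Next, $Z_m(\tilde\omega)=Z_m(\omega)+\chi_m*v$. By uniqueness again, $F^m_g(\tilde\omega,0)=F_g^m(\omega,\chi_m*v)$. The left-hand side converges to $F_g(\tilde\omega,0)$, because $\tilde\P\ll\P$ on bounded time intervals. The right-hand side converges to $F_g(\omega,v)$. Since $b=\cA\cL u$ by \eqref{eq:rho}, we arrive at
\[
b=\cA F_g(\tilde\omega,0)\quad\text{on }\cO .
\]
By \eqref{eq:rem}, \eqref{eq:M} and \eqref{eq:count}, $\|b-a_g(\tilde\omega)\|^2\le Cn\delta^6\eps^{-6C_0\kappa}\to0$ for small $\kappa$.

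\textbf{Step 5 (Densities).} Let $\mathcal E=\exp(\int_\cO b\cdot\D\omega+\frac12\|b\|^2)$. By the Girsanov theorem, $\P$ and $\tilde\P$ are equivalent on $\sigma(\omega|_\cO)$, with $\frac{\D\P}{\D\tilde\P}(\tilde\omega)=\E[\mathcal E^{-1}\,|\,\tilde\omega|_\cO]$. With $a=a_g(\tilde\omega)$ we have
\[
e^{V_g(\tilde\omega)}\mathcal E^{-1}=\exp\Big(\int_\cO(a-b)\cdot\D\omega-\frac12\|a-b\|^2\Big).
\]
This variable has mean at most one and tends to one in probability, by Step 4. It therefore tends to one in $L^1$. Conditioning on $\tilde\omega|_\cO$ gives $\tilde\E\big|e^{V_g}\frac{\D\P}{\D\tilde\P}-1\big|\to0$, which is the last claim.\qed

\subsection{Proof of Lemma \ref{lem:loc}}

The components of the linear model are independent, so we may take $N=1$. Let $\mathcal V=G*L^2(\cO)$ and $\mathcal Tw=(\cL w,-w)$. Then $\mathcal V$ is a Hilbert space for the norm $\|\mathcal Tw\|$. Since $Y(\phi)=\xi(G^*\phi)+\eta(\phi)$, all variables $\omega(\mathcal Tw)$ are orthogonal to $Y$. Let $\mathsf p$ be the orthogonal projection onto $\mathcal{TV}$ and $\omega''$ an independent copy of $\omega$. Then $\omega'=\omega\circ\mathsf p+\omega''\circ(1-\mathsf p)$ is a white noise independent of $Y$.

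The Gaussian space generated by $(Z,\eta)|_S$ is the closure of the variables $U=Z(\phi)+Y(\phi')$ with $\phi,\phi'$ supported in $S$. Let $w\in\mathcal V$ solve
\begin{equation}\label{eq:riesz}
\langle\mathcal Tw,\mathcal Tw'\rangle=\langle\phi,w'\rangle\quad\text{for all }w'\in\mathcal V .
\end{equation}
This means $\cL w+G^*w=G^*\phi$. Hence
\begin{equation}\label{eq:decomp}
U=\omega'(\mathcal Tw)+Y(w+\phi'),\qquad\|\mathcal Tw\|\le\|U\|_2 .
\end{equation}
Choose a smooth function $\varrho\ge0$ that vanishes on $S$, satisfies $\varrho\ge\operatorname{dist}(\cdot,S)-C$, and has first and second derivatives bounded by $C$. Put $\mathsf e=e^{\beta\varrho}$ for a small constant $\beta>0$. Integrating $\langle\cL w,\mathsf e^2w\rangle$ by parts and using $w(0)=0$ gives
\[
\|\mathsf e\nabla w\|\le C(\|\mathsf e\cL w\|+\|\mathsf ew\|).
\]
Since $\mathsf e=1$ on $S$, the right-hand side of \eqref{eq:riesz} is the same for $w'=\mathsf e^2w$ and $w'=w$. Consequently
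\[
\|\mathsf e\mathcal Tw\|^2\le\|\mathcal Tw\|^2+C\beta\|\mathsf e\cL w\|\big(\|\mathsf ew\|+\|\mathsf e\nabla w\|\big)\le\|\mathcal Tw\|^2+C\beta\|\mathsf e\mathcal Tw\|^2 .
\]
For small $\beta$ we get $\|\mathsf e\mathcal Tw\|\le2\|U\|_2$. Now restrict $\mathcal Tw$ and $w$ to $S^+$ in \eqref{eq:decomp}. As $\|Y(\phi)\|_2\le C\eps^{-1}\|\phi\|$, this changes $U$ by at most $C\eps^{-1}e^{-\beta\lambda^2}\|U\|_2$ in $L^2(\P)$. The lemma follows from (T2).\qed

\begin{remark}\label{rem:loc}
$\E[H^\circ|Y]$ is a function of $Y|_{S^+}$, so it equals $\E[H\,|\,Y|_{S^+}]$. The lemma also holds for the stationary linear model on $\R^{1+3}$ and sets $S$ of diameter at most $CL$. There one takes $\mathcal V=\{w\in L^2:\cL w\in L^2\}$, approximates $\varrho$ by bounded functions, and uses $\|Y(\phi)\|_2\le C(\|\phi\|_{L^1}+\|\phi\|_{L^2})$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:lik} and Lemma \ref{lem:coef}}

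Partition $\cO$ by a grid into $O(n)$ \emph{cells} $D$ with sides in $[1,2]$. Splitting the integrals in \eqref{eq:V} gives
\[
V_g=\sum_D\sum_je_j(g)V_{D,j},
\]
where the $e_j$ are the finitely many monomials in $g$ of degree one to four. By Proposition \ref{prop:drift}, $V_{D,j}$ is a Wiener polynomial in $(Z,\eta)$ on the $C$-neighbourhood of $D$, and $\|V_{D,j}\|_2\le\lambda^C$. With Lemma \ref{lem:loc} define
\[
W_{D,j}=V^\circ_{D,j}\one(|V^\circ_{D,j}|\le L),\qquad W_g=\sum_D\sum_je_j(g)W_{D,j}.
\]
Given $Y$, the summand of $W_g$ indexed by $D$ is a function of $\omega'$ within distance $C\lambda^2$ of $D$. It is bounded by $C\delta L$. The summands thus have a conditional dependency graph of degree at most $\lambda^C$. Consider the events
\[
\Omega_1=\Big\{\max_{D,j}|V_{D,j}-V_{D,j}^\circ|\le e^{-c\lambda^2}\Big\},\qquad\Omega_2=\Big\{\max_{D,j}|V^\circ_{D,j}|\le L\Big\}.
\]

\textbf{Step 1 (Truncation).} By Lemma \ref{lem:transfer}(iii), $\tilde\P(\Omega_1)\to1$. By (T1) and Lemma \ref{lem:transfer}(i), $\tilde\P(|V_{D,j}|>L/2)\le\exp(-L^c)$, which is smaller than any power of $\eps$. Hence $\tilde\P(\Omega_1\cap\Omega_2)\to1$. Proposition \ref{prop:drift} then shows that
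\[
\E\Big|\frac{\D\P_\theta}{\D\P_0}(Y)-\E[e^{V_g}\one_{\Omega_1\cap\Omega_2}|Y]\Big|\to0.
\]
The ratio of the two terms therefore tends to one in $\P_\theta$-probability. On $\Omega_1\cap\Omega_2$ we have $|V_g-W_g|\le Cne^{-c\lambda^2}\to0$. Thus
\begin{equation}\label{eq:trunc}
\frac{\D\P_\theta}{\D\P_0}(Y)=\E[e^{W_g}\one_{\Omega_1\cap\Omega_2}|Y]\,(1+o_{\P_\theta}(1)).
\end{equation}

\textbf{Step 2 (Removing the indicator).} Let $\pi_Y$ be the probability measure proportional to $e^{W_g}\P(\cdot|Y)$. Since $|W_g|\le n/2$, we have $\pi_Y(\Omega_1^c)\le e^n\P(\Omega_1^c|Y)$. By Markov's inequality, the event $\{\P(\Omega_1^c|Y)>e^{-2n}\}$ has $\P$-probability at most $\exp(2n-e^{c\lambda^2})$. By Lemma \ref{lem:transfer}(ii), its $\tilde\P$-probability tends to zero.

Fix $D$ and $j$. The summands of $W_g$ that are equal or adjacent to $D$ in the dependency graph add up to at most one in modulus. The others are conditionally independent of $V_{D,j}^\circ$. Therefore
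\[
\pi_Y(|V^\circ_{D,j}|>L)\le e^2\,\P(|V^\circ_{D,j}|>L\,|\,Y).
\]
The right-hand side is a function of $Y$ near $D$ with $L^2(\P)$-norm at most $\exp(-L^c)$. Lemma \ref{lem:transfer}(i) gives $\tilde\E[\pi_Y(\Omega_2^c)]\to0$. So \eqref{eq:trunc} holds without the indicator.

\textbf{Step 3 (The cumulant series).} By (T3), for every value of $Y$,
\[
|\kappa_r(W_g|Y)|/r!\le Cn(\delta L^2)^r,\qquad r\ge1 .
\]
The Taylor series of the real-analytic function $t\mapsto\log\E[e^{tW_g}|Y]$ thus has radius of convergence greater than one. With \eqref{eq:count} we obtain
\[
\log\E[e^{W_g}|Y]=\sum_{r=1}^{r_d}\frac{\kappa_r(W_g|Y)}{r!}+o(1).
\]
The sum is a polynomial in $g$. Its coefficients are sums of joint conditional cumulants of at most five variables $W_{D,j}$. Such a cumulant vanishes unless its cells are connected in the dependency graph. So the coefficients are bounded by $nL^C$. By \eqref{eq:count}, the terms of degree greater than $r_d$ are $o(1)$.

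\textbf{Step 4 (Undoing the truncation).} We have
\[
\E[|V_{D,j}-W_{D,j}|^6|Y]\le C\,\E[(V_{D,j}-V^\circ_{D,j})^6|Y]+C\,\E[|V^\circ_{D,j}|^6\one(|V^\circ_{D,j}|>L)|Y].
\]
The first term is a negligible polynomial. The second is a function of $Y$ near $D$ with $L^2(\P)$-norm at most $\exp(-L^c)$. Fix $q>0$. By Lemma \ref{lem:transfer}, with $\P_\theta$-probability tending to one the left-hand side is at most $\eps^{6q}$ for all $D$ and $j$. By H\"older's inequality, the joint conditional cumulants of order at most five of the $V_{D,j}$ and of the $W_{D,j}$ then differ by at most $L^C\eps^q$. There are $O(n^5)$ of them. For large $q$, the coefficients of degree at most $r_d$ in Step 3 thus differ from those of $\ell_\eps$ by $o(1)$. This proves both statements.\qed

\subsection{Proof of Proposition \ref{prop:fisher}}

Write $a=a^{(1)}_{\bar h}$ and $\cM_S=\int_Sa\cdot\D\omega$. Group the cells into \emph{boxes} $Q$ with sides of order $L$. Call a box \emph{regular} if its times lie in $[(\eps L)^{-1},T/\eps-L]$. The other boxes fill a fraction $O(1/L)$ of $\cO$.

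\textbf{Step 1 (Reduction to one box).} By \eqref{eq:I}, $\cI(\bar h)=\sum_D\cI_D$, where
\[
\cI_D=\E\Big[\int_D|a|^2-2\int_Da^{(2)}_{\bar h}\cdot\D\omega\,\Big|\,Y\Big]-\sum_{D'}\Cov(\cM_D,\cM_{D'}|Y).
\]
Let $\cI_D^\circ$ arise by replacing each integral $H$ over a cell by $H^\circ$. Then only cells $D'$ within distance $C\lambda^2$ of $D$ contribute. So $\cI^\circ_D$ is a Wiener polynomial in $Y$ within distance $C\lambda^2$ of $D$, with $\|\cI^\circ_D\|_2\le\lambda^C$, and $\cI_D-\cI^\circ_D$ is negligible. By Lemma \ref{lem:transfer} it suffices to study $\sum_D\cI_D^\circ$. In this sum and in $\|a\|^2$, the irregular boxes contribute $O(\Gamma n\lambda^C/L)=o(n)$ in $L^1(\tilde\P)$.

For a regular box we have in $L^2(\P)$
\begin{equation}\label{eq:box}
\cI_Q:=\frac1{|Q|}\sum_{D\subset Q}\cI_D^\circ=\frac1{|Q|}\Big(\int_Q|a|^2-\Var(\cM_Q|Y)\Big)+O(\lambda^C/L).
\end{equation}
Indeed, the integral of $a^{(2)}_{\bar h}$ over $Q$ has norm at most $\lambda^C|Q|^{1/2}$ by It\^o's isometry. The same bound holds for $\int_Q|a|^2-\E[\int_Q|a|^2|Y]$, since the localised summands are conditionally independent beyond distance $C\lambda^2$. The pairs $D\subset Q$, $D'\not\subset Q$ contribute at most $\lambda^C|Q|/L$.

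For $z=(s,x)$ and $z'=(s',x')$, the components of $Z$ have covariance
\begin{equation}\label{eq:cov}
\Cov(Z^i(z),Z^i(z'))=\frac12\int_{|s-s'|}^{s+s'}G_i^{\mathrm{per}}(r,x-x')\,\D r .
\end{equation}
The periodised heat kernel satisfies $0\le G_i^{\mathrm{per}}-G_i\le C\eps^{d/2}$ on the centred fundamental domain. The Wick constants in $F^{(1)}$ are not exactly the variances of $Z_m(z)$. Up to the periodisation error, the limit of the difference is $\int[(K_i^\eps)^2-\one_{[0,s]}G_i^2]$. Near a regular box the total discrepancy is therefore
\begin{equation}\label{eq:disc}
O(\sqrt\lambda)\ \text{ for }d=2,\qquad O(\sqrt{\eps L})\ \text{ for }d=3 .
\end{equation}

\textbf{Step 2 (Dimension two).} Let $\Sigma=(8\pi\nu)^{-1}$. Let $\bar Y_Q$ be the average of $Y$ over a cell that immediately precedes the regular box $Q$ in time. By \eqref{eq:cov}, for $z,z'$ within distance $C$ of $Q$,
\begin{gather*}
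\Cov(Z^i(z),Z^i(z'))=\lambda\Sigma_{ii}+O\big(\sqrt\lambda+|\log|z-z'|_{\mathfrak s}|\big),\\
\Cov(Z^i(z),\bar Y^i_Q)=\lambda\Sigma_{ii}+O(\sqrt\lambda),\qquad\Var(\bar Y^i_Q)=\lambda\Sigma_{ii}+O(\sqrt\lambda).
\end{gather*}
For $\phi\in\{\rho_i,K_i\}$ and a multi-index $\beta$, Wick's formula now gives
\[
\Big\|\phi*{:}Z^\beta{:}(z)-\Big(\int\phi\Big){:}\bar Y_Q^\beta{:}\Big\|_2^2\le C\lambda^{|\beta|-1/2},
\]
because the terms of order $\lambda^{|\beta|}$ cancel. Put $h^\Sigma=\exp(-\frac12\sum_i\Sigma_{ii}\partial_i^2)h$ and $H_Q=h^\Sigma(\bar Y_Q/\sqrt\lambda)$. Using $\int\rho_i=1$, $\int K_i=0$ and \eqref{eq:disc}, we find
\[
\|a(z)-(H_Q,0)\|_2\le C\lambda^{-1/4},\qquad z\in Q .
\]
As $H_Q$ is known before $Q$ begins, It\^o's isometry gives $\|\cM_Q-H_Q\cdot\xi(\one_Q)\|_2\le C|Q|^{1/2}\lambda^{-1/4}$.

Let $\psi$ be a smoothing of $\one_Q$ at unit scale. Then $\xi(\psi)=Y(\cL^*\psi)-\eta(\cL^*\psi)$, and $\|\psi-\one_Q\|^2+\|\cL^*\psi\|^2\le C|Q|/L$. So $\cM_Q$ is within $C|Q|^{1/2}\lambda^{-1/4}$ of a function of $Y$. With (T1) this gives $\|\Var(\cM_Q|Y)\|_2\le C|Q|\lambda^{-1/2}$. By \eqref{eq:box}, both $\cI_Q$ and $|Q|^{-1}\int_Q|a|^2$ are within $C\lambda^{-1/4}$ of $|H_Q|^2$ in $L^2(\P)$. Since $\Gamma\lambda^{-1/4}\to0$, they are within $o(1)$ of it in $L^1(\tilde\P)$, uniformly in $Q$.

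Finally, $\bar Y_Q(\tilde\omega)=\bar Y_Q(\omega)+O(B)$ and $B=o(\sqrt\lambda)$. The Gaussian vectors $\bar Y_Q(\omega)/\sqrt\lambda$ have covariance $\Sigma+o(1)$. By \eqref{eq:cov}, their cross-covariance is $O(\lambda^{-1/2})$ at spatial distance at least $\eps^{-1/2}/L$, that is, for all but a vanishing fraction of pairs. By Chebyshev's inequality, the sum over regular boxes satisfies
\[
n^{-1}\sum_Q|Q|\,|H_Q|^2\to\int|h^\Sigma|^2\,\D N(0,\Sigma)=J(h)
\]
in $\tilde\P$-probability. Clearly $J$ is positive definite. This proves the proposition for $d=2$.

\textbf{Step 3 (Dimension three: concentration).} Take two balls of radius $C\lambda^2$ at Euclidean distance $r\in[1,CL]$. By \eqref{eq:cov}, the covariance of $Z$ between them is at most $Cr^{-1/2}$. Since $\Var Y(\phi)\ge\|\phi\|^2$, linear functionals of $Y$ on the two balls have correlation at most $\lambda^Cr^{-1/2}$. By (T2) the same holds for the variables $\cI_D^\circ$. Hence $\Var(\cI_Q)\le\lambda^CL^{-1/2}\to0$. By \eqref{eq:box} and It\^o's isometry,
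\[
\E[\cI_Q]=|Q|^{-1}\|\E[\cM_Q|Y]\|_2^2+o(1).
\]
In view of Lemma \ref{lem:transfer}(i), it remains to show that this tends to $J(h)$ and that $\|a(z)\|_2\le C$, uniformly over regular boxes $Q$ and $z\in Q$.

\textbf{Step 4 (Dimension three: passage to the stationary model).} Let $\xi^\infty,\eta^\infty$ be white noises on $\R^{1+3}$ that agree with $\xi,\eta$ on the product of $[0,T/\eps]$ with a fundamental domain centred at $Q$. Put $Z^\infty=G*\xi^\infty$, $Y^\infty=Z^\infty+\eta^\infty$ and $a^\infty=\cA\,{:}h(Z^\infty){:}$, and define $\cM^\infty_Q$ accordingly.

Within distance $C\lambda^2$ of $Q$, the covariance kernels of the pairs $(Z,Z)$, $(Z,Z^\infty)$ and $(Z^\infty,Z^\infty)$ are $O(|z-z'|_{\mathfrak s}^{-1})$. They differ from each other by $O(\sqrt{\eps L})$: the noise at negative times accounts for $O(s^{-1/2})$, and the periodisation and the noise outside the fundamental domain for $O(\sqrt\eps)$. For $\phi\in\{\rho_i,K_i\}$ we have $\iint|\phi(z)\phi(z')|\,|z-z'|_{\mathfrak s}^{-3}<\infty$. Wick's formula and \eqref{eq:disc} therefore give
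\[
\|a^\infty(z)\|_2\le C,\qquad\|a(z)-a^\infty(z)\|_2\le C(\eps L)^{1/4},\qquad z\in Q.
\]
For $\phi$ supported within distance $C\lambda^2$ of $Q$ we also get $\|Y(\phi)-Y^\infty(\phi)\|_2\le\eps^{1/5}\|\phi\|$. Both variables have norm at least $\|\phi\|$. Hence the projections onto the two Gaussian spaces spanned by them differ by $O(\eps^{1/5})$ in operator norm. By (T2), Lemma \ref{lem:loc} and Remark \ref{rem:loc},
\[
|Q|^{-1/2}\big\|\E[\cM_Q|Y]-\E[\cM_Q^\infty|Y^\infty]\big\|_2\to0 .
\]

\textbf{Step 5 (Dimension three: the constant).} The part of $\cM_Q^\infty$ that comes from $h_k$ lies in the chaos of order $k+1$, and conditioning on $Y^\infty$ preserves this. So we may assume $h\in\cP_k$. Put $\sigma_i=(1+|\mu_i|^2)^{-1/2}$. Write $Y^\infty$ as the image of a white noise under the Fourier multipliers $(\sigma_i\mu_i)^{-1}$. The conditional means of $\xi^\infty$, $Z^\infty$ and $\eta^\infty$ are the images of this noise under $\sigma_i$, $\sigma_i/\mu_i$ and $\sigma_i\bar\mu_i$. Hence $\E[\cM^\infty_Q|Y^\infty]$ is a multiple Wiener integral with Fourier kernel $\hat\one_Q(-\zeta_0-\dots-\zeta_k)\,\Upsilon$, where
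\[
\Upsilon_{i_0\dots i_k}=h^{i_0}_{i_1\dots i_k}\Big[\hat\rho_{i_0}(\zeta')+\overline{\mu_{i_0}(\zeta_0)}\,\hat K_{i_0}(\zeta')\Big]\sigma_{i_0}(\zeta_0)\prod_{j=1}^k\frac{\sigma_{i_j}(\zeta_j)}{\mu_{i_j}(\zeta_j)},\qquad\zeta'=\zeta_1+\dots+\zeta_k .
\]
The bracket times $\sigma_{i_0}(\zeta_0)$ is bounded and continuous, and $\sigma_i/\mu_i\in L^2(\R^4)$. So the restriction of $\Upsilon$ to $\{\zeta_0+\zeta'=\zeta\}$, as a function of $(\zeta_1,\dots,\zeta_k)$, is bounded and continuous in $\zeta$ with values in $L^2$. By continuity of translations, the same holds for the restriction $\Upsilon^{\mathrm{sym}}_\zeta$ of the symmetrisation of $\Upsilon$ in the pairs $(i_j,\zeta_j)$. The kernels $(2\pi)^{-4}|Q|^{-1}|\hat\one_Q|^2$ form an approximate identity, and thus
\[
\frac{\|\E[\cM_Q^\infty|Y^\infty]\|_2^2}{|Q|}=\frac{(k+1)!}{(2\pi)^{4k}}\int\frac{|\hat\one_Q(\zeta)|^2}{(2\pi)^4|Q|}\,\|\Upsilon^{\mathrm{sym}}_\zeta\|^2_{L^2}\,\D\zeta\ \longrightarrow\ \frac{(k+1)!}{(2\pi)^{4k}}\|\Upsilon_0^{\mathrm{sym}}\|_{L^2}^2<\infty .
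\]
For $\zeta=0$ the bracket equals $(\hat\rho_{i_0}+\mu_{i_0}\hat K_{i_0})(\zeta')=1$ by \eqref{eq:rho}. The limit is therefore $|h|^2$ for $k=0$, and \eqref{eq:J3} for $k\ge1$.

Suppose finally that $J(h)=0$ and $k\ge1$. Fix $i_0,\dots,i_k$ and write $t_j=h^{i_j}_{i_0\dots\widehat{i_j}\dots i_k}$. Then $\sum_jt_j\mu_{i_j}(\zeta_j)=0$ whenever $\sum_j\zeta_j=0$. The imaginary part shows that all $t_j$ are equal, and the real part that they vanish. Hence $h=0$.\qed

\section{Technical tools}\label{app:tools}

The first two statements are standard facts on Gaussian Hilbert spaces \cite[Chapters 4--6 and 10]{Jan}. The third is \cite[Theorem 9.1.7]{FMN}.
\begin{enumerate}[(T1)]
\item Wiener polynomials of a given maximal degree are stable under limits in probability and under conditioning on Gaussian subspaces. They satisfy $\|H\|_q\le C_q\|H\|_1$ for $q<\infty$, and $\P(|H|>t\|H\|_2)\le C\exp(-ct^c)$.
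\item Let $\mathcal H_1,\mathcal H_2$ be closed subspaces of a Gaussian Hilbert space, with projections $\mathsf p_1,\mathsf p_2$. Conditioning on $\mathcal H_i$ acts on the $j$-th chaos as $\mathsf p_i^{\otimes j}$. Consequently, for Wiener polynomials $H$, $H_1$, $H_2$, where $H_i$ is $\sigma(\mathcal H_i)$-measurable,
\begin{align*}
\|H_1-\E[H_1|\mathcal H_2]\|_2&\le C\|(1-\mathsf p_2)\mathsf p_1\|_{\mathrm{op}}\|H_1\|_2,\\
\|\E[H|\mathcal H_1]-\E[H|\mathcal H_2]\|_2&\le C\|\mathsf p_1-\mathsf p_2\|_{\mathrm{op}}\|H\|_2,\\
|\Cov(H_1,H_2)|&\le\|\mathsf p_2\mathsf p_1\|_{\mathrm{op}}\|H_1\|_2\|H_2\|_2 .
\end{align*}
\item Let $W_1,\dots,W_{n_0}$ be real random variables bounded by $w_0$. Suppose that they have a dependency graph of maximal degree $d_0$, meaning that disjoint subfamilies without an edge between them are independent. Then for all $r\ge1$
\[
\Big|\kappa_r\Big(\sum_iW_i\Big)\Big|\le2^{r-1}r^{r-2}\,n_0\,(d_0+1)^{r-1}w_0^r .
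\]
\end{enumerate}

\end{document}
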